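\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\past}{\mathrm{past}}
\newcommand{\stem}{\mathrm{stem}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Bell causality and the completeness of stem observables\\ in causal set cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the classical sequential growth models for causal sets, every covariant question reduces, up to probability zero, to questions about which finite causal sets occur as stems. The known proofs use the classification of these models, and so rest on two principles: discrete general covariance and Bell causality. We show that the first can be dropped, and we determine how far the second can be relaxed. Allow the Bell causality equations to fail by a factor that depends on the precursor sets involved, times a function $f(n)$ of the stage of growth. If $f$ is bounded, the stem sets generate all covariant events up to null sets, whether or not the dynamics is generally covariant. If $f$ is unbounded, however slowly it grows, then no countable family of covariant events has this property for all such dynamics, even among those that are generally covariant and have no vanishing transition probability. The positive result extends to complex growth models whose amplitudes define a measure.
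\end{abstract}

\section{Introduction}

Why should the finite past regions of a universe answer every physical question about it? In causal set theory \cite{BLMS} this can be asked precisely. A growth dynamics gives a probability measure on infinite causal sets labeled by order of birth, and the physical questions are the measurable sets that ignore the labels. The simplest of them ask whether a given finite order occurs as a stem, that is, as a finite subset containing its own past. There are distinct causal sets with the same stems, so it depends on the dynamics whether such questions suffice.

Brightwell, Dowker, Garc{\'\i}a, Henson and Sorkin \cite{BDGHS} proved that they suffice in the generalized percolation models of Rideout and Sorkin \cite{RS}. Varadarajan and Rideout \cite{VR} then found all dynamics obeying discrete general covariance and Bell causality, with vanishing transition probabilities allowed, and Dowker and Surya \cite{DS} extended the theorem to this whole class. As far as we know, theirs is the most general result of its kind. Later work has taken the stem events as the starting point of a label-free dynamics \cite{covtree} and has studied the observables of cyclic models \cite{DZ}; see \cite{Zalel} for a review.

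The proofs in \cite{BDGHS,DS} use the explicit solution of the two principles. They therefore do not show which principle is responsible, or whether the conclusion survives a small violation of either. This matters because the quantum theory need not inherit the principles in their classical form.

We show that Bell causality alone is responsible, and that it is needed only up to bounded factors. We also show that any unbounded tolerance destroys the result, even when general covariance holds exactly, and that no other countable list of observables can then replace the stem sets. One step of the argument shows that the covariant $\sigma$-algebra is not countably generated, a question recorded as open in \cite{Zalel}.

Section 2 sets out the two principles. Section 3 states the theorem and reduces it to four propositions, which are proved in sections 4 to 8. Section 9 treats complex amplitudes and discusses what remains open.

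\section{Growth dynamics and the two principles}

A \emph{causet} is a finite or countable set with a strict partial order $\prec$ in which every $\past(x)=\{y:y\prec x\}$ is finite. The members of $\past(x)$ are the \emph{ancestors} of $x$. A \emph{stem} is a finite subset, possibly empty, that contains the ancestors of its members. A \emph{stem embedding} $h:b\to c$ is an isomorphism from a finite causet $b$ onto a stem of $c$. Two causets \emph{have the same stems} if the same finite causets have stem embeddings into them. The \emph{level} of $x$ is the largest $k$ for which there is a chain $x_0\prec\dots\prec x_k=x$. Stem embeddings preserve levels.

A \emph{labeled} causet has ground set $\{0,\dots,n-1\}$ or $\N=\{0,1,\dots\}$, with $i<j$ whenever $i\prec j$. We write $\tc_n$ for the first $n$ elements of $\tc$. As in \cite{BDGHS}, $\tOm$ is the set of infinite labeled causets, and $\tR$ is the $\sigma$-algebra generated by the cylinder sets, which fix $\tc_n$ for some $n$. The \emph{covariant} events are the members of $\tR$ that are closed under isomorphism. They form a $\sigma$-algebra $\cR$, and we regard them also as sets of unlabeled causets. For a finite causet $b$, the \emph{stem set} $\stem(b)\in\cR$ consists of the causets into which $b$ has a stem embedding. The family of stem sets is $\cS$, and $\cR(\cF)$ denotes the $\sigma$-algebra generated by a family $\cF$.

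By a \emph{dynamics} we mean any probability measure $\mu$ on $\tR$. A family $\cF\subset\cR$ is \emph{complete} for $\mu$ if for every $A\in\cR$ there is a $B\in\cR(\cF)$ with $\mu(A\triangle B)=0$.

For a finite labeled causet $\tc$, let $\mu(\tc)$ be the measure of its cylinder set, and call $\tc$ \emph{real} if $\mu(\tc)>0$. If $s$ is a stem of $\tc$, let $\tc+s$ be the result of adding a new last element with past $s$; the stem $s$ is called the precursor of this transition. The transition probabilities from a real causet are
\[
\tau(\tc,s)=\mu(\tc+s)/\mu(\tc).
\]

\emph{Discrete general covariance} requires that $\mu(\tc)$ depend only on the isomorphism class of $\tc$. In the probability literature this is called order-invariance \cite{BL1}.

\emph{Bell causality} requires that the relative probability of two transitions be unaffected by elements outside their precursors. We use the following form. Whenever $h:b\to\tc$ and $h':b\to\tc'$ are stem embeddings into real causets, and $s,s'$ are stems of $b$,
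\begin{equation}\label{bell}
\tau(\tc,hs)\,\tau(\tc',h's')=\tau(\tc,hs')\,\tau(\tc',h's).
\end{equation}
Every dynamics of \cite{RS,VR,DS} satisfies (\ref{bell}). Indeed, the conditions of \cite{VR} say that the pair $(\tau(\tc,hs),\tau(\tc,hs'))$ is either zero or a positive multiple of the corresponding pair for the causet $s\cup s'$ on its own. Any two such pairs are therefore linearly dependent.

Without general covariance there are many more solutions. Any non-negative function $w$ on unlabeled finite causets with $w(\emptyset)>0$ gives one, namely
\begin{equation}\label{weights}
\tau(\tc,s)=w(s)\Big/\sum_{s'\text{ a stem of }\tc}w(s').
\end{equation}
Generalized percolation is the special case $w(s)=\sum_k\binom{|s|-m}{k-m}t_k$, where $m$ is the number of maximal elements of $s$ and the $t_k\ge0$ are coupling constants.

We now allow (\ref{bell}) to fail. Let $f:\N\to[1,\infty)$ be non-decreasing. A dynamics is \emph{$f$-Bell causal} if for each finite causet $b$ there is a constant $K(b)$ such that
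\begin{equation}\label{fbell}
\tau(\tc,hs)\,\tau(\tc',h's')\le K(b)\,f(n)\,\tau(\tc,hs')\,\tau(\tc',h's)
\end{equation}
for all $\tc,\tc',h,h',s,s'$ as above in which $\tc$ and $\tc'$ have at most $n$ elements. A bounded $f$ can be absorbed into $K$, and in that case we call the dynamics \emph{almost Bell causal}. No restriction is placed on the growth of $K(b)$ with $b$.

\section{When the stem questions suffice}

Our main result is the following.

\begin{theorem}\label{main}
\textup{(a)} The stem sets are complete for every almost Bell causal dynamics. Moreover, for each $A\in\cR$ there is a single $B\in\cR(\cS)$ such that $\mu(A\triangle B)=0$ for all such dynamics $\mu$.

\textup{(b)} Let $f$ be unbounded and let $\cF\subset\cR$ be any countable family, for example $\cS$. Then there is an $f$-Bell causal dynamics, obeying discrete general covariance and with all transition probabilities positive, for which $\cF$ is not complete.
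\end{theorem}

Thus the stem sets are complete for all $f$-Bell causal dynamics if and only if $f$ is bounded, and the criterion is the same with or without general covariance. Part (a) contains the theorems of \cite{BDGHS} and \cite{DS}.

Part (a) also covers measures on $\cR$ that no generally covariant dynamics can produce. As an example, let $H$ be the event that exactly one element is unrelated to all the others, and let $H_n$ be the part of $H$ where that element has label $n$. Exchanging the labels $n$ and $n+1$ maps $H_n$ onto $H_{n+1}$. Under discrete general covariance the disjoint sets $H_n$ therefore have equal measure, and $\mu(H)=0$. Now use (\ref{weights}), with $w(s)=(|s|!)^2$ for chains and $w(s)=1$ otherwise. If $\tc_n$ consists of the isolated element $0$ and the chain $1\prec\dots\prec n-1$, the next element prolongs this chain with probability
\[
\frac{((n-1)!)^2}{n+\sum_{k<n}(k!)^2}=1-O(n^{-2}).
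\]
Hence $\mu(H)>0$ for this Bell causal dynamics.

The strategy of \cite{BDGHS} was to show that the \emph{rogues}, the causets not determined by their stems, have probability zero. In our setting they can have probability one. We shall instead find a larger class of causets, containing some rogues, within which stems still determine the causet.

An \emph{offspring} of a stem $s$ is an element whose past is exactly $s$. A stem is \emph{fertile} if it has infinitely many offspring. We call an infinite causet $c$ \emph{tame} if it satisfies the following two conditions.
\begin{itemize}
\item[(T1)] Either $c$ has no fertile stem, or all but finitely many elements of $c$ have a fertile past.
\item[(T2)] If an isomorphism between two stems of $c$ maps some fertile stem to a fertile stem, then it maps every fertile stem in its domain to a fertile stem.
\end{itemize}
Here fertility always refers to $c$. For a labeled causet these conditions quantify only over integers, finite sets of integers and maps between such sets. The tame causets therefore form a covariant event $T\in\cR$, which does not depend on any dynamics.

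Theorem \ref{main}(a) follows at once from the next two propositions.

\begin{proposition}\label{ptame}
Every almost Bell causal dynamics has $\mu(T)=1$.
\end{proposition}

\begin{proposition}\label{psep}
For every $A\in\cR$ there is a $B\in\cR(\cS)$ with $A\cap T=B\cap T$.
\end{proposition}

For part (b) we need causets in which fertility carries information. For $k\ge2$, a \emph{$k$-fan} at a minimal element $v$ is a stem consisting of $v$ and $k$ offspring of $\{v\}$. Let $\xi=(\xi_0,\xi_1,\dots)$ be a sequence of subsets of $\{2,3,\dots\}$. Given a list $v_0,v_1,\dots$ of the minimal elements of a causet, call a stem \emph{forbidden} if it is a $k$-fan at some $v_m$ with $k\in\xi_m$. The causet has \emph{type $\xi$} if its minimal elements can be listed in such a way that forbidden stems have no offspring and all other stems are fertile. We shall see that there is exactly one such causet up to isomorphism, which we call $V(\xi)$. A set \emph{separates} two causets if it contains exactly one of them.

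\begin{proposition}\label{ppair}
For every countable $\cF\subset\cR$ there are $\xi$ and $\xi'$ such that $V(\xi)$ and $V(\xi')$ are separated by some member of $\cR$ but by no member of $\cR(\cF)$. In particular, $\cR$ is not countably generated.
\end{proposition}

\begin{proposition}\label{pdyn}
For every unbounded $f$ and all $\xi,\xi'$ there is an $f$-Bell causal dynamics, obeying discrete general covariance and with all transition probabilities positive, that produces each of $V(\xi)$ and $V(\xi')$ with probability at least $1/9$.
\end{proposition}

To deduce Theorem \ref{main}(b), take the pair from Proposition \ref{ppair}, an event $A\in\cR$ that separates them, and the dynamics from Proposition \ref{pdyn}. For each $B\in\cR(\cF)$ the covariant event $A\triangle B$ contains one of the two causets, so it has measure at least $1/9$.

\section{Proof of Proposition \ref{ptame}}

We use L\'evy's extension of the Borel--Cantelli lemmas \cite[Theorem 12.15]{Williams}. It states that if $(\mathcal G_n)$ is a filtration and $E_n\in\mathcal G_{n+1}$, then, almost surely, infinitely many $E_n$ occur if and only if $\sum_n\Prob(E_n\mid\mathcal G_n)=\infty$.

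Let $\tc$ be the random causet. For a finite $s\subset\N$, put $\tau_n(s)=\tau(\tc_n,s)$ if $s$ is a stem of $\tc_n$, and $\tau_n(s)=0$ otherwise. Almost surely every $\tc_n$ is real and every $\tau_n(\past(n))$ is positive. There are countably many $s$, so L\'evy's lemma shows that almost surely, for all stems $s$ of $\tc$,
\begin{equation}\label{levy}
s\text{ is fertile}\iff\sum_n\tau_n(s)=\infty .
\end{equation}
Fix a history with these properties. If it has no fertile stem it is tame, so suppose that it has one. We apply (\ref{fbell}) with $f=1$.

\begin{lemma}\label{open}
Let $s_0$ be a fertile stem, let $s$ be any stem, and suppose that $s\cup s_0\subset\tc_m$. Then $s$ is fertile if and only if $\tau_m(s)>0$.
\end{lemma}

\begin{proof}
Suppose that $\tau_m(s)=0$, and choose $s'$ with $\tau_m(s')>0$. For $n\ge m$, inequality (\ref{fbell}) with $b=\tc_m$ gives
\[
\tau_n(s)\,\tau_m(s')\le K(b)\,\tau_n(s')\,\tau_m(s)=0 .
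\]
So $\tau_n(s)=0$ for all $n\ge m$, and $s$ is not fertile. Applied to $s_0$, this also shows that $\tau_m(s_0)>0$.

Suppose instead that $\tau_m(s)>0$. With the same $b$ and $n\ge m$,
\[
\tau_m(s)\,\tau_n(s_0)\le K(b)\,\tau_m(s_0)\,\tau_n(s).
\]
Thus $\tau_n(s)$ is at least a fixed positive multiple of $\tau_n(s_0)$, and $s$ is fertile by (\ref{levy}).
\end{proof}

Once $\tc_m$ contains a fertile stem, the lemma shows that $\past(m)$ is fertile. This proves (T1).

For (T2), let $h$ be an isomorphism from a stem $b$ onto another stem. Let $s_0,s\subset b$ be stems such that $s_0$, $hs_0$ and $s$ are fertile. Choose $m$ with $b\cup hb\subset\tc_m$. Apply (\ref{fbell}) to the two embeddings of $b$ in $\tc_m$ given by inclusion and by $h$:
\[
\tau_m(s)\,\tau_m(hs_0)\le K(b)\,\tau_m(s_0)\,\tau_m(hs).
\]
The left side is positive by Lemma \ref{open}. Hence $\tau_m(hs)>0$, and $hs$ is fertile by the same lemma. This proves Proposition \ref{ptame}.

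\section{Two results in measure theory}

The space $\tOm$ is a closed subset of $\{0,1\}^{\N\times\N}$. It is therefore a Polish space, and its Borel sets are the members of $\tR$. We shall need two classical theorems.

The first is Lusin's separation theorem \cite[Theorem 14.7]{Kechris}, in the following form. Let $\sigma:X\to Y$ be a Borel map between Polish spaces, and let $A_1,A_2\subset X$ be Borel sets with disjoint images. Then some Borel set in $Y$ contains $\sigma(A_1)$ and is disjoint from $\sigma(A_2)$. This plays the part that Mackey's theorem plays in \cite{BDGHS}.

The second is the Hewitt--Savage law \cite{HS}. An event determined by an independent, identically distributed sequence, and unchanged by finite permutations of that sequence, has probability $0$ or $1$.

\section{Proof of Proposition \ref{psep}}

\begin{lemma}\label{levels}
A causet has no fertile stem if and only if all its levels are finite.
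\end{lemma}

\begin{proof}
The offspring of a stem all lie in one level, so a fertile stem gives an infinite level. Conversely, if the levels below $k$ are finite, there are finitely many possible pasts for an element of level $k$. If none is fertile, level $k$ is finite.
\end{proof}

\begin{lemma}\label{iso}
Two tame causets $c$ and $c'$ with the same stems are isomorphic.
\end{lemma}

\begin{proof}
Any finite set of elements lies in a stem, and stem embeddings preserve levels. So for each $k$ the $k$th levels of $c$ and $c'$ have the same cardinality.

Suppose first that all levels are finite. This case is covered by \cite[Lemma 2]{BDGHS}, and the argument is short. The elements of $c$ of level at most $k$ form a stem. By counting, a stem embedding of it into $c'$ is onto the elements of level at most $k$. There are finitely many such isomorphisms for each $k$, and each restricts to one for $k-1$. K\"onig's lemma gives an isomorphism from $c$ to $c'$.

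Otherwise both causets have fertile stems, by Lemma \ref{levels}. Define the \emph{core} of each to be the set of elements whose past is not fertile. By (T1) both cores are finite. Let $q$ exceed both their sizes. Then any stem of $c$ or $c'$ with at least $q$ offspring is fertile.

We claim the following. \emph{Let $d$ be a stem of $c$ containing $q$ offspring of some stem $s_0$, and let $h:d\to c'$ be a stem embedding. Then a stem $s\subset d$ is fertile in $c$ if and only if $hs$ is fertile in $c'$.}

Suppose that $s$ is fertile. Enlarge $d$ to a stem $d^+$ containing $q$ offspring of $s$, and choose a stem embedding $h^+:d^+\to c'$. The stems $h^+s$, $h^+s_0$ and $hs_0$ each have at least $q$ offspring, so they are fertile in $c'$. The isomorphism $h\circ(h^+)^{-1}$ from $h^+d$ to $hd$ maps $h^+s_0$ to $hs_0$ and $h^+s$ to $hs$. By (T2) for $c'$, the stem $hs$ is fertile. The converse is the same argument applied to $h^{-1}$, and the claim follows.

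Now choose $d$ to contain the core of $c$ as well as $q$ offspring of some stem, and choose any stem embedding $h:d\to c'$. By the claim, $h$ maps the core of $c$ into the core of $c'$. By symmetry the two cores have the same size, so $hd$ contains the core of $c'$.

We extend $h$ back and forth. Fix labelings of both causets, and let $x$ be the first element of $c$ outside $d$. Its past lies in $d$, and is fertile because $x$ is not in the core. By the claim, $h(\past(x))$ is fertile, so it has an offspring $x'$ outside $hd$. Setting $h(x)=x'$ extends $h$ to an isomorphism between larger stems, to which the claim still applies. In the same way we can add to the range the first element of $c'$ not yet in it. Alternating these steps gives an isomorphism from $c$ to $c'$.
\end{proof}

Let $\sigma$ send each causet in $\tOm$ to the sequence of zeros and ones recording which stem sets contain it. This is a Borel map into a countable product of copies of $\{0,1\}$, and the preimage of any Borel set belongs to $\cR(\cS)$. Let $A\in\cR$. Since $A$ is closed under isomorphism, Lemma \ref{iso} shows that $A\cap T$ and $T\setminus A$ have disjoint images under $\sigma$. Lusin's theorem gives a Borel set $C$ that contains the first image and avoids the second. Then $B=\sigma^{-1}(C)$ satisfies $B\cap T=A\cap T$. This proves Proposition \ref{psep}, and with it Theorem \ref{main}(a).

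\section{Proof of Proposition \ref{ppair}}

Let $D$ be the causet built level by level by giving every stem a countable infinity of offspring. This is Droste's universal homogeneous causal set \cite{Droste}. Fix a labeling of $D$ and a list $v_0,v_1,\dots$ of its minimal elements. Delete every offspring of a forbidden stem, together with everything above it, and renumber the remaining elements in order. The result $V(\xi)$ has type $\xi$. Whether a given element of $D$ survives depends on finitely many of the statements $k\in\xi_m$, so $\xi\mapsto V(\xi)\in\tOm$ is a Borel map.

Any two causets of type $\xi$ are isomorphic. Match their minimal elements according to their lists, and proceed level by level. Corresponding stems either both have no offspring or both have a countable infinity of them, so the isomorphism always extends to the next level. It follows that permuting the entries of $\xi$ does not change the isomorphism class of $V(\xi)$.

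For $\eta\subset\{2,3,\dots\}$, let $A_\eta\in\cR$ be the event that there is a minimal element $v$ such that, for every $k\ge2$, some $k$-fan at $v$ has an offspring if and only if $k\notin\eta$. Then $V(\xi)\in A_\eta$ exactly when $\eta$ is an entry of $\xi$.

The remaining step is the standard argument that countably many Borel invariants cannot classify countable sets of reals. Let the $\xi_m$ be independent random sets, each chosen by fair coin tosses. For $F\in\cF$, the event $V(\xi)\in F$ has probability $0$ or $1$ by the Hewitt--Savage law. As $\cF$ is countable, there is a set $G$ of sequences, of probability one, such that all the causets $V(\xi)$ with $\xi\in G$ belong to the same members of $\cF$.

Pick $\xi\in G$. A random sequence almost surely does not have $\xi_0$ as an entry, so we can pick $\xi'\in G$ that does not. Then $A_{\xi_0}$ separates $V(\xi)$ from $V(\xi')$. The events that fail to separate them form a $\sigma$-algebra containing $\cF$, and hence containing $\cR(\cF)$. This proves Proposition \ref{ppair}.

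\section{Proof of Proposition \ref{pdyn}}

We build a random causet from one infinite chain and a very sparse sequence of extra elements. The chain acts as a clock, and it allows a generally covariant order of birth. The pasts of the extra elements determine the type. Finally we mix in a percolation model, which dominates the transition probabilities at those finite causets where the clock gives no control.

Put $g=\sqrt f$. Choose integers $3\le N_0<N_1<\cdots$ growing so quickly that, with $u_j=N_j+j$,
\begin{equation}\label{sparse}
g(N_{j-1})\ge16^j,\qquad
\varepsilon_j:=\frac{u_{j-1}}{u_j-1}\le2^{-u_{j-1}^2-j-1}\qquad(j\ge1).
\end{equation}
In particular $N_{j-1}\ge j$ and $\sum_j\varepsilon_j\le1/2$. Fix $\xi$.

\subsection*{The random causet}

The causet $U$ has elements $y_1,y_2,\dots$ and $x_1,x_2,\dots$. Let
\[
U_j=\{y_1,\dots,y_{N_j}\}\cup\{x_1,\dots,x_j\},
\]
a set of $u_j$ elements. The order is given by
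\[
\past(y_k)=\{y_1,\dots,y_{k-1}\}\cup\{x_j:N_j\le k\},\qquad \past(x_j)=s_j,
\]
where $s_j$ is a stem of $U_{j-1}$, to be chosen at random. This is a partial order in which each $U_j$ is a stem, and the order on $U_j$ depends only on $s_1,\dots,s_j$. We list the minimal elements with $y_1$ first, followed by the minimal $x_j$ in order of $j$. This list determines which stems are forbidden.

Let $r_j\le j$ be a non-decreasing sequence tending to infinity, specified below. The \emph{candidates} at step $j$ are the stems of $U_{j-1}$ with at most $r_j$ elements. They are subsets of $\{y_1,\dots,y_j,x_1,\dots,x_{j-1}\}$, so there are fewer than $4^j$ of them. Give each forbidden candidate weight $16^{-j}$ and every other candidate weight $1$, and choose $s_j$ with probability proportional to weight. Write $p_j(s)$ for the probability that $s_j=s$, given $s_1,\dots,s_{j-1}$. The empty stem is a candidate of weight $1$, so $p_j(s)\le p_j(\emptyset)$ for every $s$.

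\begin{lemma}\label{type}
The $r_j$ can be chosen so that $U$ has type $\xi$ with probability at least $2/3$.
\end{lemma}

\begin{proof}
We take $r_j=r$ for $j_r\le j<j_{r+1}$, where $1=j_1<j_2<\cdots$ are chosen inductively.

Given $j_1,\dots,j_r$, consider the process with $r_j=r$ for all $j\ge j_r$. In this process $\emptyset$ is almost surely chosen infinitely often. To see this, consider the event that it is not. On that event, by L\'evy's lemma, almost surely $\sum_jp_j(\emptyset)<\infty$. Then $\sum_jp_j(s)<\infty$ for every $s$, and every stem is chosen finitely often. The $y_k$ have distinct pasts, so no stem is fertile and all levels are finite. This is impossible, since every $x_j$ has level at most $r$.

We may therefore choose $j_{r+1}$ so that, with probability at least $1-2^{-r}$, the empty stem is chosen at some step $j$ with $j_r\le j<j_{r+1}$.

With the resulting sequence $r_j$, the empty stem is almost surely chosen infinitely often, so $\sum_jp_j(\emptyset)=\infty$. Any stem $s$ that is not forbidden has $p_j(s)=p_j(\emptyset)$ for all large $j$. By L\'evy's lemma, almost surely all such stems are fertile.

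No $y_k$ is an offspring of a fan, because its past either has at most two elements or contains the chain $y_1\prec y_2\prec y_3$. The probability that some $s_j$ is forbidden is at most $\sum_j4^j16^{-j}=1/3$.
\end{proof}

\subsection*{The order of birth}

Start with the list $y_1,y_2,\dots$. For $j=1,2,\dots$ in turn, insert $x_j$ immediately before an element chosen uniformly from $U_j\setminus\{x_j\}$. These choices are independent of each other and of $U$. Just before the $j$th insertion, both $U_{j-1}$ and $U_j\setminus\{x_j\}$ are initial segments of the list.

Call the $j$th insertion \emph{early} if the chosen element lies in $U_{j-1}$. This has probability $\varepsilon_j$. If the insertion is not early, $x_j$ comes after all of $U_{j-1}$. Almost surely only finitely many insertions are early, so every element ends up in a finite position. Each ordering of $U_J$ in which the $y_k$ appear in order and each $x_j$ precedes $y_{N_j}$ arises from exactly one sequence of $J$ insertions. It therefore has probability
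\[
\Lambda_J=\prod_{j\le J}(u_j-1)^{-1}.
\]

Let $E$ be the event that each $x_j$ comes after all the members of $s_j$. On $E$ the final list turns $U$ into a labeled causet. Define $\mu_\xi$ to be the law of that labeled causet conditional on $E$.

The event that no insertion is early is contained in $E$, is independent of $U$, and has probability at least $1/2$. Hence $\Prob(E)\ge1/2$, and by Lemma \ref{type} the dynamics $\mu_\xi$ produces $V(\xi)$ with probability at least $1/3$.

The next proof obtains covariance from a limit of counts of linear extensions, a device used in \cite{BL2}. We write $e(P)$ for the number of linear extensions of a finite order $P$.

\begin{lemma}\label{dgc}
The dynamics $\mu_\xi$ obeys discrete general covariance.
\end{lemma}

\begin{proof}
Condition on $U$. Fix a stem $S$ and an ordering of $S$ compatible with $\prec$. For $S\subset U_J$, consider the event that the list, restricted to $U_J$, is a linear extension of $U_J$ beginning with that ordering. It has probability $\Lambda_J\,e(U_J\setminus S)$. As $J$ increases, these events decrease to the event that $E$ holds and the list begins with the given ordering. The probability of the latter is therefore
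\[
\psi_U(S)=\lim_{J\to\infty}\Lambda_J\,e(U_J\setminus S),
\]
which does not depend on the ordering. It follows that
\[
\mu_\xi(\tc)=\frac1{\Prob(E)}\,\Ex\sum_h\psi_U(h\tc),
\]
where $h$ runs over the stem embeddings of $\tc$ into $U$. The right side depends only on the isomorphism class of $\tc$.
\end{proof}

\subsection*{Comparing transitions}

\begin{lemma}\label{compare}
For each $r$, the following holds for all sufficiently large $n$. If $\tc$ is any labeled causet with $n$ elements, and $s,s'$ are stems of $\tc$ with at most $r$ elements each, then
\[
\mu_\xi(\tc+s)\le2g(n)\,\mu_\xi(\tc+s')+2\cdot2^{-(n+1)^2}.
\]
\end{lemma}

\begin{proof}
Let $W_n$ be the event that, for some $l$, the first $n+1$ entries of the list include $x_l$ but not $y_{N_{l-1}}$. If $W_n$ occurs, then the largest $l$ with $x_l$ among these entries also has this property. For that $l$ the insertion was early, and $n+1\le(N_{l-1}-1)+l=u_{l-1}$. By (\ref{sparse}),
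\begin{equation}\label{rare}
\Prob(W_n)\le\sum_{l:\ u_{l-1}\ge n+1}\varepsilon_l\le2^{-(n+1)^2}.
\end{equation}

Suppose now that $E$ holds, that $W_n$ fails, and that the $(n+1)$th entry has at most $r$ ancestors. If this entry is $y_k$, then $k\le r+1$, and every earlier $x_l$ has $l\le N_{l-1}\le k$. This gives $n+1\le2r+2$. So for large $n$ the entry must be some $x_j$.

The first $n$ entries then include $y_{N_{j-1}}$, and hence all of $U_{j-1}$. They do not include $y_{N_j}$, and hence include no $x_l$ with $l>j$. They therefore form the set
\[
S_n=U_{j-1}\cup\{y_k:N_{j-1}<k\le n-j+1\},\qquad\text{with }u_{j-1}\le n\le u_j-2 .
\]
The last inequalities determine $j$ from $n$. If no $j$ satisfies them, the lemma follows from (\ref{rare}) and $\Prob(E)\ge1/2$. Otherwise fix this $j$, and note that it tends to infinity with $n$.

Let $M(s)$ be the probability that $E$ holds, the first $n$ entries form the set $S_n$, the next entry is $x_j$, and these $n+1$ entries give the labeled causet $\tc+s$. We have shown that
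\begin{equation}\label{sandwich}
M(s)\le\Prob(E)\,\mu_\xi(\tc+s)\le M(s)+2^{-(n+1)^2},
\end{equation}
and likewise for $s'$.

To estimate $M(s)$, note that for every $U$,
\[
\tfrac12\Lambda_j\le\psi_U(S_n\cup\{x_j\})\le\Lambda_j .
\]
Indeed, an initial ordering of $S_n\cup\{x_j\}$ fixes the ordering of $U_j$, since the rest of $U_j$ is a chain. That ordering has probability $\Lambda_j$. Given it, the event in question certainly occurs if no later insertion is early, which has probability at least $1/2$.

The partial order on $S_n$ is determined by $s_1,\dots,s_{j-1}$. Summing over the isomorphisms $h:\tc\to S_n$, and requiring $s_j=hs$, we obtain
\[
\tfrac12\Lambda_j\,\Ex\sum_hp_j(hs)\le M(s)\le\Lambda_j\,\Ex\sum_hp_j(hs),
\]
and likewise for $s'$.

For large $n$ we have $r\le r_j\le N_{j-1}$. A stem of $S_n$ with at most $N_{j-1}$ elements lies in $U_{j-1}$, so $hs$ and $hs'$ are both candidates at step $j$. By (\ref{sparse}), and because $n\ge N_{j-1}$,
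\[
p_j(hs)\le16^jp_j(hs')\le g(n)\,p_j(hs').
\]
Hence $M(s)\le2g(n)M(s')$. The lemma now follows from (\ref{sandwich}) and $\Prob(E)\ge1/2$.
\end{proof}

Let $\mu_0$ be generalized percolation with all $t_k=1$. It obeys discrete general covariance \cite{RS}. At stage $n$ its transition probabilities are $2^{|s|-m-n}$, where $m$ is the number of maximal elements of $s$. So, with $\tc,s,s'$ as in Lemma \ref{compare},
\[
\mu_0(\tc+s')\ge2^{-(n+1)^2},\qquad\mu_0(\tc+s)\le2^r\mu_0(\tc+s').
\]
Construct $\mu_{\xi'}$ in the same way as $\mu_\xi$, and put
\[
\mu=\tfrac13(\mu_0+\mu_\xi+\mu_{\xi'}).
\]
This dynamics obeys discrete general covariance, makes every finite labeled causet real, and produces each of $V(\xi)$ and $V(\xi')$ with probability at least $1/9$.

The error terms in Lemma \ref{compare} for $\mu_\xi$ and $\mu_{\xi'}$ total at most $4\mu_0(\tc+s')$. For large $n$ we therefore have
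\[
\mu(\tc+s)\le(2^r+4)\,g(n)\,\mu(\tc+s').
\]
The smaller values of $n$ involve only finitely many transitions, all of positive probability. Hence there is a constant $K_r$ such that
\[
\tau(\tc,s)\le K_r\,g(|\tc|)\,\tau(\tc,s')
\]
for every finite $\tc$ and all stems $s,s'$ of $\tc$ with at most $r$ elements. Multiplying two such inequalities, with $r=|b|$, gives (\ref{fbell}) with $K(b)=K_{|b|}^2$. This proves Proposition \ref{pdyn}, and with it Theorem \ref{main}(b).

\section{Discussion}

Since Proposition \ref{psep} does not mention a measure, the positive result carries over to the complex growth models of \cite{DJS,SZ}. In these the transition probabilities are replaced by complex amplitudes $\alpha(\tc,s)$ with $\sum_s\alpha(\tc,s)=1$. The amplitude $\nu(\tc)$ of a cylinder set is the product of the transition amplitudes leading to it. It need not extend to a complex measure on $\tR$, but Surya and Zalel \cite{SZ} found large families for which it does.

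\begin{corollary}
Suppose that the moduli $|\alpha|$ satisfy (\ref{fbell}), with $f$ bounded, on the causets of non-zero amplitude, and that $\nu$ extends to a complex measure on $\tR$. Then, for $A$ and $B$ as in Proposition \ref{psep}, the set $A\triangle B$ is null for the total variation $|\nu|$.
\end{corollary}

\begin{proof}
As in \cite{DJS,SZ}, consider the sums $\zeta(\tc)=\sum_s|\alpha(\tc,s)|\ge1$. The probabilities $\tau=|\alpha|/\zeta$ define a dynamics $\mu$ whose real causets are those of non-zero amplitude. It is almost Bell causal, because the factors $\zeta$ cancel from (\ref{fbell}).

The products $Z_n=\prod_{m<n}\zeta(\tc_m)$ increase with $n$ and satisfy $|\nu(\tc_n)|=Z_n\,\mu(\tc_n)$. Hence $\int Z_n\,d\mu\le|\nu|(\tOm)<\infty$, and their limit $Z$ is integrable. The inequality $|\nu(C)|\le\int_CZ\,d\mu$ holds for finite disjoint unions of cylinder sets. By the monotone class theorem it holds for all $C\in\tR$. So $\nu$ vanishes on every measurable subset of the $\mu$-null set $\tOm\setminus T$, which contains $A\triangle B$.
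\end{proof}

In particular, replacing $A$ by $B$ changes neither the amplitude of the event nor its interference with any other event. We have no result for complex models whose amplitudes fail to extend, or for non-commuting transition operators.

The tolerance in Theorem \ref{main}(a) admits new behaviour even among generally covariant dynamics. Take all entries of $\xi$ and $\xi'$ to be empty in section 8. No stem is then forbidden, so Lemma \ref{compare} holds with $g(n)$ replaced by $1$. The resulting dynamics is generally covariant and almost Bell causal, and it produces Droste's causet $D$, which is a rogue, with positive probability. Droste's own random construction of $D$ is not generally covariant, although he observed that it appears to satisfy a weak form of Bell causality \cite{Droste}.

The dynamics of Theorem \ref{main}(b) were designed as counterexamples, and we do not propose them as cosmologies. They show that general covariance, even with an arbitrarily slowly growing violation of Bell causality, does not single out a countable list of observables. Their constants $K(b)$ depend on $b$, and we do not know whether they can be replaced by a single constant.

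Finally, condition (\ref{fbell}) still refers to labeled transitions. How to express Bell causality directly in terms of the covariant measure is a question raised in \cite{BDGHS,DS}, and we have not answered it. Proposition \ref{ptame} does give one consequence that makes no reference to labels: the universe is almost surely tame. By Proposition \ref{psep}, any label-free causality principle with that consequence will make the stem questions complete.

\end{document}
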